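# Average shadowing implies universality, but not asymptotic average shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact dynamical system with the average shadowing property contains every aperiodic ergodic system of smaller entropy, and is even universal in the almost Borel sense. No expansiveness is assumed. This extends the universality theorems for weak specification to a class that includes all systems with almost specification, as well as minimal and proximal systems. We also settle three questions of Kulczycki, Kwietniak and Oprocha. Average shadowing does not imply asymptotic average shadowing. Neither property passes to the measure center. Both imply mixing and positive entropy on a nontrivial measure center.

## 1. Introduction

Let $(X,d)$ be a compact metric space of diameter at most $1$, and let $f:X\to X$ be continuous. For a sequence $(y_i)_{i\ge0}$ in $X$, put $e_i=d(f(y_i),y_{i+1})$. The sequence is a *$\delta$-average pseudo-orbit* if the mean of $e_i$ over every sufficiently long interval is less than $\delta$. It is an *asymptotic average pseudo-orbit* if $\frac1n\sum_{i<n}e_i\to0$. The *tracing error* of $z\in X$ is $\limsup_n\frac1n\sum_{i<n}d(f^iz,y_i)$. A *jump* is an index $i$ with $y_{i+1}\ne f(y_i)$.

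We consider three properties.

- **AASP** (asymptotic average shadowing [Gu]). Every asymptotic average pseudo-orbit is traced with error $0$.
- **ASP** (average shadowing [Bl]). For each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-average pseudo-orbit is traced with error less than $\varepsilon$.
- **FAS** (finite average shadowing). For each $\varepsilon>0$ there is $\delta>0$ such that every finite sequence $y_0,\dots,y_{n-1}$ with at most $\delta n$ jumps admits $z\in X$ with $\frac1n\sum_{i<n}d(f^iz,y_i)<\varepsilon$.

The *measure center* is the closure of the union of the supports of the invariant probability measures. The natural extension is
$$\hat X=\{x\in X^{\mathbb Z}:x_{i+1}=f(x_i)\text{ for all }i\},$$
with the shift $\sigma$. We identify invariant measures on $X$ and on $\hat X$. If $f$ is a homeomorphism, then $(\hat X,\sigma)$ is conjugate to $(X,f)$.

### Previous results

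Wu, Oprocha and Chen [WOC], extending [KKO], proved
$$\text{almost specification}\Rightarrow\text{AASP}\Rightarrow\text{ASP}.$$
They also showed that almost specification passes to the measure center. Weak specification implies AASP too [KLO], and ASP implies FAS (Lemma 2.1). The following parts of the questions in [KKO] were left open.

- Question 10.1: do ASP and AASP pass to the measure center?
- Question 10.3: does ASP imply AASP?
- Question 10.5: do they imply mixing and positive entropy when the measure center is all of $X$?

Can and Trilles [CT] showed that, for surjective maps, AASP is equivalent to ASP together with completeness in the Besicovitch pseudometric. Can and Kulczycki [CK] recently asked whether partial shadowing, which is equivalent to FAS, can coexist with incompleteness. Positive entropy in Question 10.5 is known under almost specification [KOR].

For general surjective systems with ASP, ergodic measures are known to be dense ([BJK]; see [CK]). Entropy density was suggested in [CT]. For subshifts more is known through the $\bar d$-metric: see [KKK, CKKK] for entropy density and [Au] for Bernoulli measures.

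Universality is a much stronger conclusion, going back to Krieger's theorem for full shifts [Kr]. Quas and Soo [QS] proved it under weak specification, asymptotic entropy expansiveness and the small boundary property. Burguet [Bu] and Chandgotia–Meyerovitch [CM] proved almost Borel universality, in the sense of Hochman [H], under weak specification alone. (Weak specification is also called almost weak or non-uniform specification. The paper [CM] contains in addition a marker criterion for $\mathbb Z^d$-actions, which we do not treat.)

Weak specification confines all tracing errors to prescribed gaps. Average shadowing gives no control over their location, and it is strictly weaker. Almost specification does not imply weak specification [KOR], and there are nontrivial minimal systems and nontrivial proximal systems with AASP [CKKK, CT].

### New results

**Theorem A (ergodic universality).** *Suppose $(X,f)$ has FAS; for example, suppose it has ASP or almost specification. Let $\mathbf S$ be an invertible ergodic system on a nonatomic standard probability space, with $h(\mathbf S)<h_{\rm top}(f)$. Then there is an invariant measure $\nu$, whose support is the measure center, such that $(\hat X,\nu,\sigma)$ is isomorphic to $\mathbf S$. Every invariant measure of entropy at least $h(\mathbf S)$ is a weak\* limit of such measures.*

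Call an invariant Borel set *full* if it has measure one for every invariant probability measure.

**Theorem B (almost Borel universality).** *Suppose $(X,f)$ has FAS. Let $S$ be a Borel automorphism of a standard Borel space $W$, without periodic points, all of whose ergodic measures have entropy less than $h_{\rm top}(f)$. Then a full subset of $W$ admits an equivariant Borel injection into $\hat X$.*

Infinite topological entropy is allowed. The minimal examples show that periodic orbits must be excluded. Full shifts show that the entropy inequality must be strict.

Let $\hat X_<$ be the set of points of $\hat X$ that are generic for a nonatomic ergodic measure of entropy less than $h_{\rm top}(f)$.

**Corollary C.** *Suppose $(X,f)$ has FAS and its measure center is not a single point.*

1. *We have $h_{\rm top}(f)>0$, and the measure center is the support of a Bernoulli measure. In particular, $f$ is topologically mixing on the measure center.*
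2. *Every invariant measure $\nu$ is a limit of Bernoulli measures $\nu_n$ with $h(\nu_n)\to h(\nu)$.*
3. *Among such systems, $h_{\rm top}(f)$ is a complete invariant of $\hat X_<$ up to equivariant Borel isomorphism of full subsets.*

**Theorem D.** *There are topologically mixing subshifts $Z$, $Y$, $\widetilde Y$ on three symbols with the following properties.*

1. *$Z$ has dense periodic points and ASP, but does not have AASP.*
2. *$\widetilde Y$ has AASP, but its measure center $Y$ does not have ASP. The subshift $Y$ has dense periodic points and FAS.*

Thus both implications AASP $\Rightarrow$ ASP $\Rightarrow$ FAS are strict. The three questions above have the answers no, no and yes, the last for $X$ with more than one point. By [CT], $Z$ is not Besicovitch complete, which answers the question of [CK].

The proofs of Theorems A and B use the Baire category method for joinings of Burton and Rothstein [BR], as [QS] does. The new step is to treat shadowing as a channel with adversarial noise. We write the source process into a pseudo-orbit using an error-correcting code and an error-tolerant marker. The code corrects a fixed proportion of errors, whatever its block length. The proportion of errors caused by shadowing tends to zero as the block length grows.

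## 2. Stationary shadowing

**Lemma 2.1.** *ASP implies FAS.*

*Proof.* Let $3\delta$ be given by ASP for $\varepsilon$. Consider a sequence of length $n$ with at most $\delta n$ jumps. We may assume it has at least one jump. Its periodic repetition has at most $2\delta n$ jumps per period, so it is a $3\delta$-average pseudo-orbit. A point tracing it with error less than $\varepsilon$ has mean error less than $\varepsilon$ on some period. ∎

*Remark.* Yaari's partial shadowing (see [CK]) differs from FAS by also allowing errors smaller than $\delta$ at every step. The two are equivalent. Indeed, cut such a sequence into pieces of a large fixed length, and replace each piece by the orbit of its first point. For small $\delta$, uniform continuity shows that the mean change is small.

**Lemma 2.2.** *Assume FAS. For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $A$ be any finite set, and let $(a_i,y_i)_{i\in\mathbb Z}$ be a stationary process in $A\times X$ with $\mathbb P(y_1\ne f(y_0))<\delta$. Then it extends to a stationary process $(a,y,x)$ with $x\in\hat X$ almost surely and $\mathbb E\,d(x_0,y_0)\le\varepsilon$.*

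*Proof.* Let $\delta_0$ be given by FAS for $\varepsilon/2$, and put $\delta=\delta_0\varepsilon/2$. Fix $n$. By Markov's inequality, with probability at least $1-\varepsilon/2$ the sequence $y_0,\dots,y_{n-1}$ has at most $\delta_0n$ jumps.

On this event, let $z$ be the first point of a fixed dense sequence that traces it with mean error less than $\varepsilon/2$. Off this event, let $z$ be constant. Put $x_i=f^iz$ for $i\ge0$ and $x_i=z$ for $i<0$. If $\rho_n$ is the law of $(a,y,x)$, then any limit point of $\frac1n\sum_{i<n}\sigma^i_*\rho_n$ has the required properties. ∎

**Lemma 2.3.** *FAS passes to the measure center.*

*Proof.* Let $\delta$ be given by Lemma 2.2 for $\varepsilon/2$. Take a sequence of length $n$ in the measure center with at least one and at most $\delta n/3$ jumps. Let $y$ be its periodic repetition with a uniformly random phase, and let $a$ record the phase. Apply Lemma 2.2.

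The law of $x_0$ is invariant, so $x_0$ lies in the measure center almost surely. Conditioned on phase zero, the expectation of $\frac1n\sum_{i<n}d(f^ix_0,y_i)$ equals $\mathbb E\,d(x_0,y_0)<\varepsilon$. Some value of $x_0$ is therefore the required point. ∎

In Sections 3–6 we assume FAS.

## 3. The coding lemma

Let $A$ be finite and $\Sigma=A^{\mathbb Z}$. Let $\mathcal M$ be the compact metrizable space of shift-invariant probabilities on $\Sigma\times\hat X$. Write $\mu_\lambda,\nu_\lambda$ for the marginals of $\lambda\in\mathcal M$. Define the *defect*
$$\Delta(\lambda)=\inf_\phi\int d(x_0,\phi(a))\,d\lambda+\inf_\psi\lambda\{a_0\neq\psi(x)\},$$
where $\phi:\Sigma\to X$ and $\psi:\hat X\to A$ range over Borel maps.

**Lemma 3.1.**

1. *$\Delta$ is upper semicontinuous.*
2. *If $\Delta(\lambda)=0$, then $\lambda$ is carried by the graph of an isomorphism between its marginals.*
3. *$\Delta((1-t)\lambda+t\lambda')\le\Delta(\lambda)+2t$ for $0\le t\le1$.*
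4. *If $\mu_{\lambda_n}=\mu$ and $\Delta(\lambda_n)\to0$, then $\liminf h(\nu_{\lambda_n})\ge h(\mu)$.*

*Proof.* The first infimum is unchanged if $\phi$ is required to be locally constant. The second equals the infimum of $\int(1-p(x)(a_0))\,d\lambda$ over continuous maps $p:\hat X\to\operatorname{Prob}(A)$. Both are thus infima of continuous functions of $\lambda$, which gives (1).

If $\Delta(\lambda)=0$, then almost surely $x_0$ is a Borel function of $a$, and $a_0$ is a Borel function of $x$. Invariance gives (2). Statement (3) holds because the integrands are at most $1$. Statement (4) follows from $h(\mu)\le h(\nu_\lambda)+H_\lambda(a_0\mid x)$ and Fano's inequality. ∎

We regard a finite Borel partition of $X$ as a map $\pi:X\to Q$. For $x\in X^{\mathbb Z}$ we write $\pi(x)=(\pi(x_i))_i$. Expressions such as $\mu[b]$, $\nu[q]$ and $\lambda[b,q]$ denote the probabilities of words in the processes $a$, $\pi(x)$ and $(a,\pi(x))$.

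**Lemma 3.2 (coding lemma).** *Let $\mu$ be a nonatomic ergodic measure on $\Sigma$, of entropy $h$. Let $\lambda_1,\dots,\lambda_k\in\mathcal M$, with $k\ge2$, be ergodic with first marginal $\mu$ and second marginals $\nu_j$. Let $\pi:X\to Q$ be a finite partition that is continuous $\nu_j$-almost everywhere for each $j$. Put $h_j=h(\nu_j,\pi)$, and suppose*
$$\bar h:=\tfrac1k\textstyle\sum_jh_j>h.$$
*Then there is a sequence $\lambda^\ell\in\mathcal M$ with first marginal $\mu$ such that*
$$\limsup_\ell\Delta(\lambda^\ell)\le\frac2{k+2},$$
*and every limit point $\lambda^*$ of the sequence satisfies $\lambda^*\ge\frac1{k+2}\sum_j\lambda_j$.*

*Proof.* Assume $h_1=\max_j h_j$. Choose $\gamma>0$ and $\theta\in(0,1/2)$ so small that
$$V+4\gamma<\bar h-h\le h_1,\qquad\text{where } V=H(\theta)+\theta\log|Q|. \tag{3.1}$$
Here $H(\theta)$ is the binary entropy. There are at most $e^{mV}$ ways to select at most $\theta m$ of $m$ positions and assign letters of $Q$ to them. All limits below are taken as $\ell\to\infty$, with $k,\gamma,\theta$ fixed.

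**Step 1: typical words.** Apply the ergodic theorem and the Shannon–McMillan–Breiman theorem to $\lambda_j$. They give sets $G_j\subset\Sigma\times\hat X$, depending on $\ell$, with $\lambda_j(G_j)\to1$ and two further properties.

- The measures $\frac1\ell\sum_{i<\ell}\delta_{\sigma^i(a,x)}$ tend to $\lambda_j$, uniformly over $(a,x)\in G_j$.
- For $(a,x)\in G_j$, the words $b=a_{[0,\ell)}$ and $q=\pi(x)_{[0,\ell)}$ satisfy
$$\mu[b]\ge e^{-\ell(h+\gamma)},\qquad \nu_j[q]\le e^{-\ell(h_j-\gamma)}. \tag{3.2}$$

Call a pair $(b,q)$ arising in this way *$j$-good*, and fix a *witness* for it in $G_j$.

Define a probability on pairs of words $w=b_1\cdots b_k\in A^{k\ell}$ and $v=q_1\cdots q_k\in Q^{k\ell}$ by
$$P(w,v)=\mu[w]\prod_{j=1}^k\frac{\lambda_j[b_j,q_j]}{\mu[b_j]},$$
with $P(w,v)=0$ if $\mu[w]=0$. Under $P$, the word $w$ has law $\mu[\cdot]$, and $(b_j,q_j)$ has law $\lambda_j[\cdot,\cdot]$.

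**Step 2: the marker.** Choose $z\in\hat X$ with law $\nu_1$, independently of $(w,v)$. Write $u=\pi(z)_{[0,2\ell)}=u'u''$ with $|u'|=|u''|=\ell$. Call a word $r$ *typical* if
$$e^{-|r|(h_1+\gamma)}\le\nu_1[r]\le e^{-|r|(h_1-\gamma)}.$$
With probability tending to one, $u$, $u'$ and $u''$ are all typical. We want
$$\#\{\ell\le i<2\ell:u_i\ne u_{i-s}\}>\theta\ell\qquad\text{for all }1\le s\le\ell. \tag{3.3}$$
A word violating (3.3) is determined by $s$, by $u'$, and by the positions and values of at most $\theta\ell$ exceptional letters of $u''$. So the probability that $u,u'$ are typical and (3.3) fails is at most
$$\ell\, e^{\ell(h_1+\gamma)}e^{\ell V}e^{-2\ell(h_1-\gamma)},$$
which tends to zero by (3.1).

Call $v$ *clean* if each of its subwords of length $\ell$ differs from each of $u'$ and $u''$ in more than $\theta\ell$ places. For fixed $v$, the probability that $u',u''$ are typical and $v$ is not clean is at most $2k\ell\,e^{\ell V}e^{-\ell(h_1-\gamma)}$. This also tends to zero.

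By Fubini's theorem and the ergodic theorem, for each large $\ell$ we can fix $z$ so that (3.3) holds and
$$P(v\text{ is clean})\to1,\qquad \frac1{2\ell}\sum_{i<2\ell}\delta_{z_i}\to\nu_1.$$

**Step 3: the code.** Let $\Gamma$ be the set of pairs $(w,v)$ such that $v$ is clean, each $(b_j,q_j)$ is $j$-good, and
$$e^{-k\ell(h+\gamma)}\le\mu[w]\le e^{-k\ell(h-\gamma)}.$$
Then $P(\Gamma)\to1$. For any $v$ occurring in $\Gamma$, (3.2) gives
$$\sum_{w:(w,v)\in\Gamma}P(w,v)\le e^{2k\ell\gamma}\prod_j\nu_j[q_j]\le e^{-k\ell(\bar h-3\gamma)}.$$

We use the greedy selection of Gilbert and Varshamov. Choose a maximal family $\{(w,c(w)):w\in D\}\subset\Gamma$ in which the words $w$ are distinct and the codewords $c(w)$ differ pairwise in more than $\theta k\ell$ places. We have $|D|\le e^{k\ell(h+\gamma)}$.

By maximality, if $(w,v)\in\Gamma$ and $w\notin D$, then $v$ is within Hamming distance $\theta k\ell$ of a codeword. Writing $\mu[D]=\sum_{w\in D}\mu[w]$, we obtain
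$$P(\Gamma)\le\mu[D]+e^{k\ell(h+\gamma)}e^{k\ell V}e^{-k\ell(\bar h-3\gamma)}.$$
By (3.1), $\mu[D]\to1$.

**Step 4: encoding and shadowing.** Put $n=(k+2)\ell$. For $w=b_1\cdots b_k\in D$ with $c(w)=q_1\cdots q_k$, define $\beta(w)\in X^n$ as follows. Start with $z_0,\dots,z_{2\ell-1}$. Then, for $j=1,\dots,k$, append the coordinates $x_0,\dots,x_{\ell-1}$ of the witness of $(b_j,q_j)$. Thus $\beta(w)$ consists of $k+1$ orbit segments, and its $\pi$-name is $u\,c(w)$. For $w\notin D$, put $\beta(w)=\beta(w_0)$ for some fixed $w_0\in D$.

The strong Rokhlin lemma [Sh] gives a set $B\subset\Sigma$, independent of $a_{[0,n)}$ under $\mu$, such that $B,\sigma B,\dots,\sigma^{n-1}B$ are disjoint and $n\mu(B)>1-\ell^{-2}$.

Let $a$ have law $\mu$. Whenever $\sigma^ta\in B$, call $[t,t+n)$ a *block*, call $w=a_{[t+2\ell,t+n)}$ its *source word*, and set $y_{[t,t+n)}=\beta(w)$. Set $y_i=z_0$ at all remaining positions. Then $y$ is an equivariant function of $a$, and
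$$\mathbb P(y_1\ne f(y_0))\le (k+1)/n+\ell^{-2}\to0.$$
Lemma 2.2 gives stationary processes $(a,y,x)$ with $x\in\hat X$ and
$$\mathbb E\,d(x_0,y_0)\to0. \tag{3.4}$$
Let $\lambda^\ell$ be the law of $(a,x)$.

Let $F\ge0$ be a continuous function on $\Sigma\times X^{\mathbb Z}$ depending on finitely many coordinates. In a block whose source word lies in $D$, the pair $(a,y)$ copies a witness from $G_j$ along the $j$-th segment after the marker. Summing over the tower gives
$$\mathbb E F(a,y)\ge\mu(B)\,\mu[D]\,\ell\,\Big(\sum_j\int F\,d\lambda_j-o(1)\Big).$$
Here $\ell\mu(B)\to1/(k+2)$. By (3.4), $\mathbb E|F(a,x)-F(a,y)|\to0$. This proves the assertion about limit points.

The same computation, with the marker included, shows that the law of $y_0$ tends to $\nu^*=(2\nu_1+\sum_j\nu_j)/(k+2)$. By (3.4), the law of $(x_0,y_0)$ tends to the copy of $\nu^*$ on the diagonal. The closure of $\{(p,p'):\pi(p)\ne\pi(p')\}$ meets the diagonal only at discontinuities of $\pi$, which form a $\nu^*$-null set. The portmanteau theorem gives
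$$\mathbb P(\pi(x_0)\ne\pi(y_0))\to0. \tag{3.5}$$

**Step 5: decoding.** Given $x$, choose $t\in(-n,0]$ so that $\pi(x)_{[t,t+2\ell)}$ is closest to $u$ in Hamming distance. Then choose $w\in D$ so that $c(w)$ is closest to $\pi(x)_{[t+2\ell,t+n)}$. Break ties by a fixed rule. Write $w$ on $[t+2\ell,t+n)$, and let $\psi(x)$ be its letter at position $0$, or a fixed letter if there is none.

With probability tending to one, all of the following hold:

- $[-2n,2n]$ is covered by blocks;
- the block containing $0$ has its source word in $D$;
- $\pi(x)$ and $\pi(y)$ differ in fewer than $\theta\ell/2$ places of $[-2n,2n]$.

The first fails with probability at most $(4n+1)\ell^{-2}$. The second follows from $\mu[D]\to1$ and the independence of $B$. The third follows from (3.5) and Markov's inequality, because $n/\ell$ is constant.

Assume these three conditions. Exactly one $t\in(-n,0]$ begins a block. Any other $t$ has an offset $s\in[1,n-1]$ in its block. We claim that the window $\pi(y)_{[t,t+2\ell)}$ then differs from $u$ in more than $\theta\ell$ places.

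- If $s\le\ell$ or $n-s\le\ell$, the window overlaps a marker, and the claim follows from (3.3).
- If $\ell<s<2\ell$, the second half of the window lies inside a codeword, which is clean.
- If $2\ell\le s<n-\ell$, the first half lies inside a codeword.

So the decoder finds the correct $t$. The separation of the codewords then ensures that it finds the correct $w$. Hence $\psi(x)=a_0$ unless $0$ lies in a marker, which has probability at most $2/(k+2)$. Taking $\phi(a)=y_0$ and using (3.4), we get $\Delta(\lambda^\ell)\le2/(k+2)+o(1)$. ∎

## 4. Proof of Theorem A

Let $\mu$ be a nonatomic ergodic measure on $\Sigma$ with $h(\mu)<h_{\rm top}(f)$. Put
$$\mathcal J_\mu=\{\lambda\in\mathcal M:\mu_\lambda=\mu,\ h(\nu_\lambda)>h(\mu)\}.$$
This set is convex, since entropy is affine. It contains a product measure by the variational principle.

**Proposition 4.1.** *Every $\lambda\in\mathcal J_\mu$ is the limit of a sequence in $\mathcal J_\mu$ whose defects tend to zero.*

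*Proof.* Choose a finite partition $\pi$ with $\nu_\lambda$-null boundaries and $h(\nu_\lambda,\pi)>h(\mu)$ (see [Wa, Chapter 8]). Sample $\lambda_1,\lambda_2,\dots$ independently from the ergodic decomposition of $\lambda$. Almost surely, each has first marginal $\mu$ and gives zero mass to the boundaries. By the strong law of large numbers and the ergodic decomposition of entropy, almost surely
$$\frac1k\sum_{j\le k}\lambda_j\to\lambda,\qquad \frac1k\sum_{j\le k}h(\nu_{\lambda_j},\pi)\to h(\nu_\lambda,\pi).$$

Fix such a sample and apply Lemma 3.2 for each large $k$. The resulting limit points are within total variation distance $2/(k+2)$ of $\frac1k\sum_{j\le k}\lambda_j$. A diagonal choice gives $\lambda'_m\to\lambda$ with first marginal $\mu$ and $\Delta(\lambda'_m)\to0$.

By Lemma 3.1(4), $\liminf h(\nu_{\lambda'_m})\ge h(\mu)$. Since $h(\nu_\lambda)>h(\mu)$, the measures $(1-t_m)\lambda'_m+t_m\lambda$ belong to $\mathcal J_\mu$ if $t_m\to0$ slowly enough. Their defects tend to zero by Lemma 3.1(3). ∎

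*Proof of Theorem A.* By Krieger's finite generator theorem [Kr], we may take $\mathbf S=(\Sigma,\mu,\sigma)$. We work in the compact space $\overline{\mathcal J_\mu}$.

Each set $\{\Delta<1/m\}$ is open by Lemma 3.1(1), and dense by Proposition 4.1. Next, let $U$ be a member of a countable base of $X$ that meets the measure center. Choose an invariant measure $\nu_U$ with $\nu_U(U)>0$. The set $\{\lambda:\nu_\lambda(U)>0\}$ is open. It is dense because an element of $\mathcal J_\mu$ stays in $\mathcal J_\mu$ when mixed with a small multiple of $\mu\times\nu_U$.

By Baire's theorem, the intersection of all these sets is dense. By Lemma 3.1(2), the second marginal of any of its members is isomorphic to $\mathbf S$. Its support is the measure center.

Finally, suppose $h(\nu)\ge h(\mu)$. Mixing $\mu\times\nu$ with a small multiple of an element of $\mathcal J_\mu$ shows that $\mu\times\nu\in\overline{\mathcal J_\mu}$. This proves the last assertion. ∎

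## 5. Proof of Theorem B

We must choose the isomorphisms measurably in $\mu$, with disjoint images. Entropy need not be upper semicontinuous, but the following weaker fact suffices.

**Lemma 5.1.** *For each real $r$, the set of invariant measures $\nu$ with $h(\nu)>r$ is $\sigma$-compact.*

*Proof.* Let $Q$ be finite and let $p:X\to\operatorname{Prob}(Q)$ be continuous. Given $x\in\hat X$ with law $\nu$, sample letters $q_i$ independently with laws $p(x_i)$. Put
$$I(\nu,p)=h\big((q_i)_i\big)-\int H(p(x_0))\,d\nu,$$
where $H$ is Shannon entropy. The law of $(q_i)$ depends continuously on $\nu$, so $I(\cdot,p)$ is upper semicontinuous.

The joint process $(x,q)$ has entropy $h(\nu)+\int H(p(x_0))\,d\nu$. Hence $I(\nu,p)\le h(\nu)$. If $p$ tends in $L^1(\nu)$ to the indicator vector of a partition $\pi$, then $I(\nu,p)\to h(\nu,\pi)$ by Fano's inequality.

Let $p$ range over a countable uniformly dense family for each size of $Q$. Then $h$ is the supremum of countably many upper semicontinuous functions, and the lemma follows. ∎

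We may assume $h_{\rm top}(f)>0$, since otherwise $W$ has no invariant probability measures. By Theorem A, $f$ has more than one invariant measure. Fix $g\in C(X)$ whose integral is not the same for all of them. For $t<h_{\rm top}(f)$, the set
$$I_t=\Big\{\int g\,d\nu:h(\nu)>t\Big\}$$
is a nondegenerate interval. Indeed, it is convex and nonempty, and mixing in a small multiple of any invariant measure preserves the inequality $h(\nu)>t$.

**Proposition 5.2.** *Let $t<h_{\rm top}(f)$, and let $C$ be a Cantor set in the interior of $I_t$. Let $E$ be the Borel set of nonatomic ergodic measures on $\Sigma$ with entropy less than $t$. There are an invariant Borel set $\Sigma_0$, of measure one for every $\mu\in E$, and an equivariant Borel injection $\Phi:\Sigma_0\to\hat X$, such that the Birkhoff averages of $g$ at every image point converge to an element of $C$.*

*Proof.* Fix a Borel injection $\kappa:E\to C$, and put
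$$\mathcal J'_\mu=\Big\{\lambda\in\mathcal J_\mu:\int g\,d\nu_\lambda=\kappa(\mu)\Big\}.$$
The set $\mathcal J_\mu$ contains product measures $\lambda_-,\lambda_+$ whose $g$-integrals lie strictly below and strictly above $\kappa(\mu)$. So $\mathcal J'_\mu$ is nonempty. Moreover, Proposition 4.1 holds with $\mathcal J'_\mu$ in place of $\mathcal J_\mu$: correct the integral of each approximant by mixing in $\lambda_-$ or $\lambda_+$, with weights tending to zero.

The set $\mathcal G=\{\Delta=0\}$ is a $G_\delta$ subset of $\mathcal M$, and hence Polish. By Baire's theorem, its closed subset
$$\mathcal F(\mu)=\mathcal G\cap\overline{\mathcal J'_\mu}$$
is dense in $\overline{\mathcal J'_\mu}$. Therefore an open set $U\subset\mathcal M$ meets $\mathcal F(\mu)$ if and only if it meets $\mathcal J'_\mu$. This happens if and only if, for some rational $r>h(\mu)$,
$$(\mu,\kappa(\mu))\in\Big\{\Big(\mu_\lambda,\int g\,d\nu_\lambda\Big):\lambda\in U,\ h(\nu_\lambda)>r\Big\}.$$
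The set on the right is $\sigma$-compact by Lemma 5.1, so this is a Borel condition on $\mu$. The Kuratowski–Ryll-Nardzewski selection theorem [Ke, 12.13] now gives a Borel map $\mu\mapsto\lambda_\mu\in\mathcal F(\mu)$.

Fix refining sequences of finite Borel partitions of $\Sigma$ and of $\hat X$ that generate the Borel sets. Define two partial maps.

- Put $\Phi(a)=x$ if $a$ is generic for some $\mu\in E$, and the conditional laws under $\lambda_\mu$ of the second coordinate, given the successive atoms containing $a$, converge to $\delta_x$.
- Put $\Psi(x)=a$ if the Birkhoff averages of $g$ at $x$ converge to $\kappa(\mu)$ for some $\mu\in E$, and the conditional laws under $\lambda_\mu$ of the first coordinate, given the successive atoms containing $x$, converge to $\delta_a$.

Both maps are Borel with Borel domains. For $\Psi$ this uses the Lusin–Souslin theorem, by which $\kappa(E)$ and $\kappa^{-1}$ are Borel. By martingale convergence, for each $\mu\in E$ they agree almost everywhere with the isomorphism given by $\lambda_\mu$ and with its inverse.

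Let $\Sigma_0$ be the set of $a$ such that, for all $i\in\mathbb Z$,
$$\Phi(\sigma^ia)=\sigma^i\Phi(a)\quad\text{and}\quad\Psi(\Phi(\sigma^ia))=\sigma^ia,$$
with all terms defined. This set has the required properties. ∎

*Proof of Theorem B.* Choose $0=t_0<t_1<\cdots$ tending to $h_{\rm top}(f)$. The Borel ergodic decomposition splits a full subset of $W$ into invariant Borel sets $W_m$ whose ergodic measures have entropy in $[t_{m-1},t_m)$.

Hochman's theorem [H, Theorem 1.5] embeds a full subset of an aperiodic Borel system into $A^{\mathbb Z}$ whenever all its invariant measures have entropy less than $\log|A|$. Apply it to each $W_m$, with a sufficiently large alphabet.

Cantor sets are nowhere dense, so we can inductively choose pairwise disjoint Cantor sets $C_m\subset\operatorname{int}I_{t_m}$. Compose the $m$-th embedding with the map given by Proposition 5.2 for $t_m$ and $C_m$. The images are disjoint, because their Birkhoff averages lie in disjoint sets. The union of the domains has measure one for every ergodic measure, and is therefore full. ∎

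## 6. Proof of Corollary C

**(1)** There is an invariant measure $\nu$ that is not a point mass. Put $\rho=\iint d(p,p')\,d\nu(p)\,d\nu(p')>0$. Let $\delta$ be given by FAS for $\rho/16$, and fix an integer $L\ge1/\delta$. By invariance of $\nu\times\nu$, two orbit segments of length $L$ have mean distance at least $\rho$.

Put $c=\log2-H(1/4)>0$. For each $m$, greedy selection gives at least $e^{cm}$ binary words of length $m$ that differ pairwise in at least $m/4$ places. Concatenate the two segments according to each word, and trace the result using FAS. The tracing points are $(mL,\rho/8)$-separated. Hence $h_{\rm top}(f)\ge c/L>0$.

Now apply Theorem A to a Bernoulli shift of small entropy. A map is topologically mixing on the support of a mixing measure.

**(2)** If $h(\nu)>0$, apply Theorem A to Bernoulli shifts whose entropies increase strictly to $h(\nu)$. If $h(\nu)=0$, first mix $\nu$ with a small multiple of a measure of positive entropy, and then use Bernoulli shifts with sufficiently small entropies.

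**(3)** If two such systems have equal entropy, Theorem B embeds a full subset of each set $\hat X_<$ into the other. Restrict to the full sets on which all alternating compositions of the two embeddings are defined. The Cantor–Bernstein construction then gives an equivariant Borel isomorphism, as in [H]. Conversely, by Theorem A, $h_{\rm top}(f)$ is the supremum of the entropies of the measures on $\hat X_<$. ∎

## 7. Proof of Theorem D

We use two-sided subshifts over $\{0,+,-\}$, with the metric $d(x,y)=2^{-\min\{|i|:x_i\ne y_i\}}$. Densities are taken along the intervals $[0,n)$. Let $\bar d(x,y)$ be the upper density of $\{i\ge0:x_i\ne y_i\}$.

Call $y\in\{0,+,-\}^{\mathbb Z}$ *almost admissible* for a subshift $X$ if $y_i=0$ for $i<0$ and, for each $m$, the set of $p\ge0$ for which $y_{[p,p+m)}$ is not a word of $X$ has density zero.

**Lemma 7.1.** *A subshift $X$ has AASP if and only if every almost admissible $y$ satisfies $\bar d(x,y)=0$ for some $x\in X$. It has ASP if and only if every almost admissible $y$ satisfies $\inf_{x\in X}\bar d(x,y)=0$.*

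*Proof.* Given an asymptotic average pseudo-orbit $(x^i)$, put $y_i=x^i_0$ for $i\ge0$ and $y_i=0$ for $i<0$. For each $r$, we have $x^i_{[-r,r]}=y_{[i-r,i+r]}$ outside a set of indices $i$ of density zero. So $y$ is almost admissible and
$$\frac1n\sum_{i<n}d(x^i,\sigma^iy)\to0.$$
Conversely, given an almost admissible $y$, let $x^i\in X$ be a point nearest to $\sigma^iy$. The same limit holds, and $(x^i)$ is an asymptotic average pseudo-orbit. Also,
$$\bar d(x,y)\le\limsup_n\frac1n\sum_{i<n}d(\sigma^ix,\sigma^iy)\le3\bar d(x,y).$$
This proves the first statement. The second follows from [WOC, Theorem 5.5], which says that ASP holds if and only if every asymptotic average pseudo-orbit can be traced with arbitrarily small error. ∎

### A sequence whose approximate copies are sparse

Let $\xi_i=0$ for $i<0$, and let
$$\xi_0\xi_1\xi_2\cdots=(+)^1(-)^2(+)^4(-)^8\cdots.$$
This sequence is almost admissible for every subshift containing the constant sequences $+^\infty$ and $-^\infty$. Put
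$$e_x(p,n)=\#\{0\le i<n:x_{p+i}\ne\xi_i\}.$$
For integers $N\ge1$ and $M\ge5N$, call $p$ an *$(N,M)$-start* of $x$ if
$$e_x(p,n)<n/10\qquad\text{for all }N\le n\le M.$$
This condition depends only on the *window* $x_{[p,p+M)}$.

To *erase* a position means to replace its letter by $0$. Erasing never decreases $e_x(p,n)$, so it never creates a start. Erasing $[p,p+N)$ destroys an $(N,M)$-start at $p$.

**Lemma 7.2.** *The distance between two $(N,M)$-starts of $x$ is less than $N/5$ or greater than $M/5$. Consequently:*

1. *Constant sequences have no starts.*
2. *As $p$ ranges over the $(N,M)$-starts in an interval of $n$ integers, the union of the intervals $[p,p+N)$ has at most $2N(1+5n/M)$ elements.*

*Proof.* Suppose $p$ and $p+D$ are starts, with $N\le5D\le M$. Choose $j$ with $D\le2^j<2D$. The last $D$ indices $i$ of the run of length $2^j$ in $\xi$ satisfy $i<4D$ and $\xi_i\neq\xi_{i+D}$. For each of them, $x_{p+D+i}$ differs from $\xi_i$ or from $\xi_{i+D}$. Hence
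$$e_x(p,5D)+e_x(p+D,5D)\ge D.$$
But each term is less than $D/2$, a contradiction.

For (1), a constant sequence with one start would have starts at distance $N$. For (2), cover the interval by at most $1+5n/M$ real intervals of length $M/5$. The starts in each of these have diameter less than $N/5$. ∎

We also use the following observation.

$(\ast)$ *Suppose words of length at most $\ell$ are written on a background of zeros, with gaps of length at least $2\ell$. Then the window of any start meets exactly one of these words.*

Indeed, fewer than a tenth of the letters in the window of a start are zeros. A window meeting $j\ge2$ of the words has at least $2\ell(j-1)\ge j\ell$ zeros and at most $j\ell$ other letters.

### The subshift $Z$

A *violation* in $x$ is a triple $(p,N,M)$ such that $p$ is an $(N,M)$-start of $x$ and $e_x(p,M)<M/N$. Let $Z$ be the subshift of sequences without violations.

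It contains the constant sequences and is closed under erasing. By $(\ast)$, if $u,v$ are words of $Z$, then $0^\infty u0^nv0^\infty$ and the periodic sequence $(u0^n)^\infty$ belong to $Z$ for all large $n$. So $Z$ is mixing and has dense periodic points.

**$Z$ does not have AASP.** Suppose $\bar d(x,\xi)=0$. Choose $N$ such that $e_x(0,n)<n/10$ for all $n\ge N$. Then choose $M\ge5N$ with $e_x(0,M)<M/N$. This is a violation, so $x\notin Z$. Since $\xi$ is almost admissible, Lemma 7.1 applies.

**$Z$ has ASP.** Let $y$ be almost admissible. Fix an integer $K\ge1$ and put $R=20K^2$. Obtain $x$ from $y$ by erasing:

- (a) all multiples of $K$;
- (b) the interval $[p,p+2K)$, for every $(2K,R)$-start $p$ of $y$;
- (c) every interval $[p,p+R)$ on which $y$ is not a word of $Z$.

These sets have upper densities at most $1/K$, $20K/R$ and $0$, the second by Lemma 7.2(2). Thus $\bar d(x,y)\le2/K$.

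Suppose $(p,N,M)$ is a violation in $x$. It is then also a violation in $y$. There are three cases.

- If $N\ge2K$, then (a) gives $e_x(p,M)\ge\lfloor M/K\rfloor\ge M/(2K)\ge M/N$.
- If $N<2K$ and $M\ge R$, then $p$ is a $(2K,R)$-start of $y$. By (b), $e_x(p,N)=N$.
- If $M<R$, then $y_{[p,p+R)}$ is not a word of $Z$. By (c), $e_x(p,N)=N$.

Each case contradicts the definition of a violation. Hence $x\in Z$. Since $K$ is arbitrary, Lemma 7.1 gives ASP.

### The subshifts $Y$ and $\widetilde Y$

For $k\ge1$ put $N_k=2^k$ and $M_k=10^k$. Call an $(N_k,M_k)$-start a *$k$-start*.

- Let $Y$ consist of the sequences that have no $k$-start for any $k$.
- Let $\widetilde Y$ consist of the sequences in which, for all $k,n\ge1$, every interval of $n$ integers contains at most $2M_k\sqrt n$ $k$-starts.

These are subshifts closed under erasing, and $Y\subset\widetilde Y$. Exactly as for $Z$, the subshift $Y$ contains the constant sequences, is mixing, and has dense periodic points.

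**$Y$ is the measure center of $\widetilde Y$.** In each point of $\widetilde Y$, the $k$-starts have density zero. By the ergodic theorem, every invariant measure on $\widetilde Y$ is carried by $Y$. Since periodic points are dense in $Y$, the measure center equals $Y$.

**$\widetilde Y$ is mixing.** Let $u,v$ be words of $\widetilde Y$ of length $\ell$, and consider $0^\infty u0^nv0^\infty$ with $n\ge2\ell$. By $(\ast)$, the window of a $k$-start meets exactly one of $u$ and $v$, and so has length less than $2\ell$. Hence there are at most $6\ell$ $k$-starts for each $k$.

Those belonging to one of the two words satisfy the required bounds, because $\widetilde Y$ is closed under erasing. An interval containing starts of both kinds has length at least $n-2\ell$. So the sequence lies in $\widetilde Y$ for all large $n$.

**$Y$ does not have ASP.** If $\bar d(x,\xi)<1/10$, then $0$ is a $k$-start of $x$ for all large $k$, so $x\notin Y$. Apply Lemma 7.1.

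**$\widetilde Y$ has AASP.** Let $y$ be almost admissible for $\widetilde Y$. Fix $k$ and $m$. For all $j$ outside a set of density zero, $y_{[jm,(j+1)m+M_k)}$ is a word of $\widetilde Y$. So the $k$-starts of $y$ have upper density at most $2M_k/\sqrt m$. As $m$ is arbitrary, they have density zero.

Let $F_k$ be the union of the intervals $[p,p+N_k)$ over all $k$-starts $p\ge M_k$ of $y$. Then $F_k$ has density zero. Moreover,
$$\frac{|F_k\cap[0,n)|}{n}\le\frac{12N_k}{M_k}=12\cdot5^{-k}\qquad\text{for every }n\ge1.$$
For $n\le M_k$ the left side is zero, and for $n>M_k$ the bound follows from Lemma 7.2(2). By dominated convergence, $F=\bigcup_kF_k$ has density zero.

Erase $F$ from $y$ to obtain $x$. Then $\bar d(x,y)=0$. Every $k$-start of $x$ lies in $(-M_k,M_k)$: those further right were destroyed, and $x$ vanishes at negative positions. So $x$ has fewer than $2M_k$ $k$-starts for each $k$, and $x\in\widetilde Y$. Lemma 7.1 gives AASP.

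Finally, $\widetilde Y$ has ASP, so $Y$ has FAS by Lemmas 2.1 and 2.3. This completes the proof of Theorem D. ∎
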